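\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,booktabs}
\newcommand{\dd}{\mathrm{d}}

\title{Strongly Resonant Sub-GeV Dirac Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We calculate the relic abundance of Dirac dark matter that annihilates through a narrow dark photon resonance just above threshold, without assuming that the dark matter has a temperature. At fixed decay widths, the dependence on the resonance parameter $\epsilon_R$ is $\epsilon_R^{1/2}$ in kinetic equilibrium and $\epsilon_R^{4/5}$ for a decoupled Maxwellian distribution. We show that the phase-space Boltzmann equation instead gives an abundance of at most order $\epsilon_R\ln(1/\epsilon_R)$, for any fixed branching ratio of the dark photon. For visibly decaying dark photons we obtain an upper bound in closed form and a lower bound with the same scaling. As a result, the minimal dark matter coupling found in kinetic equilibrium disappears. We determine the couplings that satisfy the constraints from the relic density, Big Bang Nucleosynthesis and the Cosmic Microwave Background down to $\epsilon_R=10^{-5}$.}

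\begin{document}
\maketitle

\section{Introduction}

Thermal dark matter (DM) below the GeV scale is in conflict with the Cosmic Microwave Background (CMB) unless its annihilation rate drops between freeze-out and recombination~\cite{Planck}. An $s$-channel resonance provides such a velocity dependence~\cite{GG,Ibe,FS}. The distance of the resonance from threshold is measured by $\epsilon_R=m_{A'}^2/(4m_\chi^2)-1$, where $m_\chi$ and $m_{A'}$ are the DM and mediator masses.

Bernreuther, Heeba and Kahlhoefer~\cite{BHK} showed that Dirac DM with a dark photon mediator is viable over a wide range of parameters. They assumed kinetic equilibrium with the Standard Model (SM), which gives $\Omega h^2\propto\epsilon_R^{1/2}$ at fixed decay widths, and imposed $\epsilon_R\geq10^{-3}$. For visibly decaying dark photons this cut determines the edge of their allowed region. They left smaller values open, because both the relic density calculation and the constraints from Big Bang Nucleosynthesis (BBN) would need to be reconsidered. The global fit of ref.~\cite{Balan} makes the same cut.

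It is known that kinetic equilibrium fails near a resonance, and that the preferential annihilation of slow particles heats the remaining ones~\cite{Binder,Duch,Brahma}. The phase-space Boltzmann equation can be solved numerically for individual parameter points~\cite{Binder,DRAKE,AlaMattinen,KW}, and photodisintegration bounds are available for a Maxwellian DM distribution~\cite{Braat}. The closest work to ours is that of B\'elanger, Chakraborti, Delaunay and Jomain~\cite{Belanger}, who study $10^{-6}\leq\epsilon_R\leq10^{-4}$ under the assumption that self-interactions maintain a dark temperature. Their abundance would be linear in $\epsilon_R$ for a fixed decoupling temperature. With the heating included, their eqs.~(5), (12) and (13) give $\Omega h^2\propto\epsilon_R^{4/5}$. For the small couplings relevant to visible dark photons, however, no process establishes a dark temperature.

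In the present work we treat the momentum distribution analytically and make no ansatz for its shape. Close to threshold, only particles with nearly equal momenta can annihilate. This flattens the distribution into a plateau that extends to $p\approx20\,T$. As the Universe expands, every pair of particles on the plateau then passes through the resonance once. We show that this second stage obeys a variational inequality, which bounds the final abundance.

We find that $\Omega h^2$ is at most of order $\epsilon_R\ln(1/\epsilon_R)$ for any fixed branching ratio, so that neither of the earlier scalings holds asymptotically for a narrow resonance. For visible decays we determine the coefficient of the upper bound and show that the scaling is attained. To our knowledge these results are new. The reduction of the Boltzmann equation to the two stages is an expansion to leading order in $\sqrt{\epsilon_R}$, while the bounds are exact consequences of the reduced equation.

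Section~\ref{sec:setup} introduces the model and derives the bounds on the relic density. Sections~\ref{sec:cosmo} and~\ref{sec:terr} deal with cosmological and terrestrial constraints. We combine them in section~\ref{sec:results} and summarise in section~\ref{sec:concl}. Two longer proofs are given in appendices~\ref{app:lower} and~\ref{app:B}.

\section{General set-up}
\label{sec:setup}

\subsection{Model details}

We use the model of ref.~\cite{BHK}, in which a Dirac fermion $\chi$ and the SM fermions $\psi$ couple to a massive vector through
\begin{equation}
\mathcal{L}\supset-g_\chi A'_\mu\bar\chi\gamma^\mu\chi-\kappa eA'_\mu\sum_\psi q_\psi\bar\psi\gamma^\mu\psi\,.
\end{equation}
For $0<\epsilon_R\ll1$ the reduced widths and the invisible branching ratio are
\begin{equation}
\gamma_\text{inv}=\frac{\Gamma_\text{DM}}{m_{A'}}=\frac{g_\chi^2\sqrt{\epsilon_R}}{8\pi}\,,\qquad
\gamma_\text{SM}=\frac{\Gamma_\text{SM}}{m_{A'}}=\frac{\alpha\kappa^2}{3B_e}\,,\qquad
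B=\frac{\gamma_\text{inv}}{\gamma_\text{inv}+\gamma_\text{SM}}\,,
\end{equation}
where $B_e$ is the fraction of visible decays that go into electrons. We consider $10\,\text{MeV}\leq m_\chi\leq1\,\text{GeV}$ and write $R=\Omega h^2/0.12$.

We assume a narrow resonance, $\gamma_\text{inv}+\gamma_\text{SM}\ll(1-B)\epsilon_R$, so that off-shell annihilation and self-scattering are negligible during freeze-out. Self-scattering through an on-shell dark photon is kept. We also take $\Gamma_\text{SM}$ to be much larger than the Hubble rate $H$, and neglect scattering on the plasma. The last assumption is checked in section~\ref{sec:CMB}.

\subsection{Phase-space evolution}

Let $f$ be the isotropic occupation number of $\chi$, which equals that of $\bar\chi$. We use Maxwell--Boltzmann statistics. In a dark photon decay the DM energy is uniformly distributed between its kinematic limits. Together with detailed balance this gives
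\begin{equation}
(\partial_t-Hp\,\partial_p)f=\frac{3m_{A'}\Gamma_\text{DM}}{2pE\tanh\eta}\int_{E_-}^{E_+}\dd E'\,\big[f_{A'}(E+E')-f(E)f(E')\big]\,,
\label{eq:full}
\end{equation}
where $\sinh\eta=\sqrt{\epsilon_R}$, $E=m_\chi\cosh y$ and $E_\pm=m_\chi\cosh(y\pm2\eta)$. The short-lived dark photons have $f_{A'}=(1-B)e^{-E_{A'}/T}+B\,\overline{ff'}$, where the bar denotes the average over decay angles.

For now we keep the number of degrees of freedom constant, so that $H=H_m/x^2$ with $x=m_\chi/T$. It is convenient to define
\begin{equation}
q=\frac pT\,,\qquad r=2\sqrt{\epsilon_R}\,x\,,\qquad \Lambda=\frac{3\gamma_\text{inv}m_\chi}{H_m\epsilon_R}\,,\qquad N=\int_0^\infty q^2f\,\dd q\,.
\label{eq:defs}
\end{equation}
A non-relativistic pair is on resonance when $|\mathbf q-\mathbf q'|=r$, and the number density is $n_\chi=T^3N/\pi^2$. The observed abundance will require $\Lambda\sim10^7$--$10^9$.

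At early times the partner of a particle differs from it by $\Delta q\lesssim2\sqrt{\epsilon_R(q^2+x^2)}$. As long as this is small compared to unity, we can evaluate the integrand of eq.~\eqref{eq:full} at $E'=E$, with corrections of order $(\Delta q)^2$. Each mode then evolves independently:
\begin{equation}
\frac{\partial f}{\partial\tau}=f_\text{eq}^2-f^2\,,\qquad \tau=12(1-B)\Gamma_\text{DM}\int\frac{m_\chi}{E}\,\dd t\,,\qquad f_\text{eq}=e^{-\sqrt{q^2+x^2}}\,.
\label{eq:local}
\end{equation}
Here $\tau\leq(1-B)\Lambda r^2$, with equality approached for $x\gg q$.

Since $f_\text{eq}$ decreases with time, a distribution that starts at or below the thermal one remains below $e^{-q}$. For any $x_0$ it also remains below the supersolution $e^{-x_0}+1/[\tau-\tau(x_0)]$ at $x>x_0$. If it starts out thermal, dropping the source term gives $f\geq1/(e^q+\tau)$.

We now choose a matching time $x_1$ with $\ln\Lambda\ll x_1\ll\epsilon_R^{-1/2}$, and take $x_0$ a few units above $\ln(\Lambda r_1^2)$. The distribution $f_1$ at this time satisfies
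\begin{equation}
\frac{1}{e^q+\Lambda r_1^2}\leq f_1(q)\leq\min\left(e^{-q},\frac{C}{\Lambda r_1^2}\right),
\label{eq:init}
\end{equation}
where $C\geq1$ approaches $1/(1-B)$ as the scales separate. For $B=0$ and $x_1=100$ one can take $C\approx1.2$. Only the first inequality needs a thermal initial state, and it will only be used for the lower bound on the abundance. Eq.~\eqref{eq:init} describes a plateau that ends at $q\approx\ln\Lambda$. Faster particles survive because they are too rare to find a partner.

After $x_1$ the DM is non-relativistic and production from the plasma is negligible. For $B=0$, eq.~\eqref{eq:full} becomes
\begin{equation}
\partial_rf=-f\,K_rf\,,\qquad
K_r(q,q')=\begin{cases}\Lambda/(qq')&\text{if }|q-q'|<r<q+q'\,,\\0&\text{otherwise.}\end{cases}
\label{eq:late}
\end{equation}
Kernels act with the measure $q^2\dd q$, which also defines the scalar product $\langle\cdot,\cdot\rangle$. Equivalently, $K_rf$ is $2\Lambda r$ times the average of $f$ over a sphere of radius $r$ around $\mathbf q$. For $B>0$, a fraction $B$ of the colliding pairs is returned with new momenta.

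\subsection{Relic density calculation}

We begin with $B=0$. The time integral of the kernel is
\begin{equation}
G_r=\int_0^rK_s\,\dd s=\frac{\Lambda\,k(q,q')}{qq'}\,,\qquad k(q,q')=w(q-q')-w(q+q')\,,
\label{eq:G}
\end{equation}
where $w(z)=(r-|z|)_+$ and $(z)_+=\max(z,0)$. We note that $G_r1=\Lambda r^2$ and $G_\infty=2\Lambda/\max(q,q')$.

The usual calculation of the relic density integrates an equation for $1/N$. Here we consider $1/f$ instead. Let $\psi(q)\geq0$ be independent of time, with $\psi/f$ bounded on the time interval considered. Using the symmetry of $K_r$ and $a^2+b^2\geq2ab$, we find
\begin{equation}
\frac{\dd}{\dd r}\Big\langle\psi,\frac\psi f\Big\rangle=\frac12\iint q^2\dd q\,q'^2\dd q'\,K_r\left[\psi^2\frac{f'}{f}+\psi'^2\frac{f}{f'}\right]\geq\langle\psi,K_r\psi\rangle\,,
\end{equation}
where primes indicate evaluation at $q'$. The unknown distribution has dropped out of the right-hand side.

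At the matching time, eq.~\eqref{eq:init} gives $\langle\psi,\psi/f_1\rangle\geq\Lambda r_1^2\langle\psi,\psi\rangle/C\geq\langle\psi,G_{r_1}\psi\rangle/C$. The last step follows from $2\psi\psi'\leq\psi^2+\psi'^2$ and $G_{r_1}1=\Lambda r_1^2$. Integrating in time, we obtain
\begin{equation}
\Big\langle\psi,\frac{\psi}{f(r)}\Big\rangle\geq\big\langle\psi,\big[G_r-(1-C^{-1})G_{r_1}\big]\psi\big\rangle\geq\frac1C\langle\psi,G_r\psi\rangle\,.
\label{eq:master}
\end{equation}
The symmetrisation used here is the one familiar from Picone's identity and the Schur test. For $C=1$ and $r\to\infty$, eq.~\eqref{eq:master} is the Birman--Schwinger condition~\cite{Birman,Schwinger} for the operator $-\nabla_q^2-2\Lambda f_\infty$ to have no $s$-wave bound state.

To turn this into a bound on $N$, we take $r\to\infty$ and $q\geq q'$. The kernel in square brackets then equals $2\Lambda/q$ times the mean, over $s\in[q-q',q+q']$, of the function that is $1/C$ for $s<r_1$ and $1$ otherwise. For $q\leq r_1$ this mean is at least $1/C$. For $q>r_1$ at most a fraction $r_1/(2q)$ of the interval lies below $r_1$, so the mean is at least $1-r_1/(2q)$. In both cases it is at least $q/(q+Cr_1)$. For any $Q>0$ the kernel is therefore at least
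\begin{equation}
\frac{2\Lambda}{\max(q,q')+Cr_1}\geq\frac{2\Lambda\,\phi(q)\phi(q')}{Q+Cr_1}\,,\qquad\phi(q)=\min(1,Q/q)\,.
\end{equation}
We insert $\psi=\phi f_\infty$ in eq.~\eqref{eq:master}. The quantity $I=\int q^2\phi^2f_\infty\,\dd q$ then obeys $I\geq2\Lambda I^2/(Q+Cr_1)$. Since $f_\infty\leq e^{-q}$, it follows that
\begin{equation}
N_\infty=I+\int_Q^\infty(q^2-Q^2)f_\infty\,\dd q\leq\frac{Q+Cr_1}{2\Lambda}+2(Q+1)e^{-Q}\,.
\end{equation}
The best choice is $Q=L$, the larger solution of $e^L=4\Lambda L$, which gives
\begin{equation}
N_\infty\leq\frac{\bar L}{2\Lambda}\,,\qquad\bar L=L+1+\frac1L+Cr_1\,.
\label{eq:upper}
\end{equation}
With $x_1=100$, the matching term $Cr_1$ contributes 3\% for $\epsilon_R=10^{-5}$. It contributes about 10\% for $\epsilon_R=10^{-4}$, where the two stages are only marginally separated.

Eq.~\eqref{eq:master} also limits how fast particles can disappear. We show in appendix~\ref{app:lower} that this leads to a lower bound. For a thermal initial state and $\epsilon_R\to0$ at fixed $\gamma_\text{inv}$, the two bounds read
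\begin{equation}
\frac1{13}-o(1)\leq\frac{2\Lambda N_\infty}{\ln\Lambda}\leq1+o(1)\,.
\label{eq:twosided}
\end{equation}
We expect the true value to lie near the upper end. For instance, a distribution that stayed flat inside a ball of radius $Q$ would give $1/N_\infty=\langle f,G_\infty f\rangle/N^2=12\Lambda/(5Q)$, corresponding to $5/6$ in eq.~\eqref{eq:twosided}. This is only an estimate, and we do not use it.

For $B>0$, rescattering moves particles between modes and eq.~\eqref{eq:master} no longer applies. Each collision, however, changes $\mathbf q$ by at most $r$ and destroys the pair with probability $1-B$. We prove in appendix~\ref{app:B} that this is enough to ensure
\begin{equation}
N_\infty\leq c\,\frac{L}{\Lambda}\qquad\text{for every }B<1\,,
\label{eq:allB}
\end{equation}
where $c$ depends on $B$ and on the matching constants $C$ and $r_1$, but not on $\Lambda$.

Finally, the upper bounds carry over to a varying number of degrees of freedom, because they only need a lower bound on the kernel. We replace $T$ in the definitions of $q$ and $x$ by $T_*=(g_s/10.75)^{1/3}T$, where $g_s$ counts the entropy degrees of freedom. The tail bound is preserved, since $T\leq T_*$ while fast particles are produced. During radiation domination $H/T_*^2\propto\sqrt{\rho a^4}$ increases to its final value $6.0/m_\text{Pl}$, so we can use $H_m=6.0\,m_\chi^2/m_\text{Pl}$. Counting particles and antiparticles gives $\Omega h^2=1.18\times10^7\,N_\infty\,m_\chi/\text{GeV}$, and eq.~\eqref{eq:upper} becomes
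\begin{equation}
R\leq8.1\times10^{-12}\,\bar L\,\frac{\epsilon_R}{\gamma_\text{inv}}\left(\frac{m_\chi}{\text{GeV}}\right)^2.
\label{eq:R}
\end{equation}
When the right-hand side equals unity, $\bar L$ lies between 22 and 30 for our mass range and $10^{-5}\leq\epsilon_R\leq10^{-4}$.

\section{Cosmological constraints}
\label{sec:cosmo}

\subsection{Cosmic Microwave Background}
\label{sec:CMB}

At recombination the DM particles annihilate off resonance, with\footnote{This agrees with eq.~(19) of ref.~\cite{Brahma} and with the threshold limit of the general cross section in ref.~\cite{BHK}. The separate zero-velocity formula in ref.~\cite{BHK} is larger by a factor $4\pi$.}
\begin{equation}
(\sigma v)_0=\frac{\alpha\kappa^2g_\chi^2}{4B_em_\chi^2\epsilon_R^2}\,.
\end{equation}
Planck requires $R^2f_\text{eff}(\sigma v)_0/(2m_\chi)<3.2\times10^{-28}\,\text{cm}^3\,\text{s}^{-1}\,\text{GeV}^{-1}$~\cite{Planck}, where $f_\text{eff}\leq1$ is the deposition efficiency. For $R\leq1$ it is therefore sufficient that
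\begin{equation}
\kappa^2g_\chi^2\leq3.0\times10^{-8}\,B_e\,\epsilon_R^2\left(\frac{m_\chi}{\text{GeV}}\right)^3.
\label{eq:CMB}
\end{equation}

The same product of couplings controls scattering on the plasma. The standard expression for the momentum relaxation rate~\cite{DRAKE}, evaluated for relativistic electrons, is $\Gamma_\text{el}\approx5\,e^2\kappa^2g_\chi^2T^6/(m_{A'}^4m_\chi)$. Eq.~\eqref{eq:CMB} then implies $\Gamma_\text{el}/H\lesssim20/x^4$ for $\epsilon_R\leq10^{-4}$ and $m_\chi\leq1\,\text{GeV}$. Scattering has thus stopped long before chemical decoupling. At earlier times it only drives $f$ towards the thermal form.

\subsection{Big Bang Nucleosynthesis}

Annihilations at $T\lesssim10\,\text{keV}$ can destroy light nuclei. For $B=0$ we can bound their number without solving eq.~\eqref{eq:late}. A pair that annihilates after the time $r$ contains a particle with $q>r/2$, so that
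\begin{equation}
N(r)-N_\infty\leq2\int_{r/2}^\infty q^2e^{-q}\,\dd q\,,\qquad\frac r2=1.40\,\frac{\sqrt{\epsilon_R}\,m_\chi}{T}\,,
\label{eq:late_ann}
\end{equation}
where the second relation holds after $e^+e^-$ annihilation. Let us require
\begin{equation}
\sqrt{\epsilon_R}\,m_\chi\geq0.3\,\text{MeV}\,.
\label{eq:BBN}
\end{equation}
Then $r/2\geq42$ at $T=10\,\text{keV}$, and at most a fraction $2\times10^{-7}\,m_\chi/\text{GeV}$ of the observed DM density annihilates resonantly below this temperature.

For comparison, the limit $\sigma v<5.2\times10^{-25}\,\text{cm}^3/\text{s}$ on a constant cross section~\cite{Depta,BHK} allows a fraction of about $7\times10^{-4}\,\text{GeV}/m_\chi$. That fraction falls linearly with $T$, whereas eq.~\eqref{eq:late_ann} falls exponentially. Off-shell annihilations that satisfy eq.~\eqref{eq:CMB} are also far below this limit. Hence eq.~\eqref{eq:BBN} is sufficient to avoid photodisintegration. It admits $\epsilon_R=10^{-5}$ for $m_\chi\geq95\,\text{MeV}$. In kinetic equilibrium, resonant annihilation would continue until $T\approx\epsilon_Rm_\chi$, which is about $1\,\text{keV}$ for these values.

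\subsection{Dark matter haloes}
\label{sec:haloes}

The resonance is reached at a relative velocity $2\sqrt{\epsilon_R}$, which is at least $1900\,\text{km/s}$ for $\epsilon_R\geq10^{-5}$. This exceeds twice the Galactic escape velocity, so searches in the Milky Way and its satellites probe only the off-shell cross section. We restrict ourselves to this range of $\epsilon_R$.

In galaxy clusters the resonance can be reached. For a one-dimensional velocity dispersion $\sigma_v$ and $B\ll1$ one has
\begin{equation}
\langle\sigma v\rangle=\frac{12\pi^{3/2}\gamma_\text{inv}}{m_\chi^2\sigma_v^3}\,e^{-\epsilon_R/\sigma_v^2}\,,
\end{equation}
which is as large as $2\times10^{-23}\,\text{cm}^3/\text{s}$ for the couplings found below at $\epsilon_R=10^{-5}$. The resonant self-scattering rate is smaller by a factor $B$ and is unobservable. Ref.~\cite{Belanger} finds that cluster radio data exclude $m_\chi>5\,\text{GeV}$, while sub-GeV DM with $10^{-5}\leq\epsilon_R\leq10^{-4}$ passes the searches considered there. We have not derived cluster limits for sub-GeV masses. They could remove part of the parameter space near $\epsilon_R=10^{-5}$.

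\section{Terrestrial constraints}
\label{sec:terr}

The DM-electron scattering cross section can be written as $\sigma_e=B_e\epsilon_R^2(m_e/m_\chi)^2(\sigma v)_0$. For $\epsilon_R\leq10^{-4}$, eq.~\eqref{eq:CMB} implies $\sigma_e<10^{-50}\,\text{cm}^2$, far below the sensitivity of direct detection experiments.

For $B\ll1$ the lifetime and branching ratios of the dark photon do not depend on the dark sector. The accelerator and supernova limits on visible dark photons~\cite{Ilten,Caputo} therefore apply without change. They constrain only $m_{A'}$ and $\kappa$, and can be imposed directly on the ranges given below.

\section{Results}
\label{sec:results}

We first compare the relic density with earlier calculations and then combine it with the other constraints.

\subsection{Dependence on the resonance parameter}

Since $\Lambda\propto\gamma_\text{inv}/\epsilon_R$, eqs.~\eqref{eq:twosided} and~\eqref{eq:allB} show that at fixed widths
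\begin{equation}
\Omega h^2=O\big(\epsilon_R\ln(1/\epsilon_R)\big)\,,
\end{equation}
and that this scaling is attained for $B\to0$. It is asymptotically smaller than both $\epsilon_R^{1/2}$~\cite{BHK} and $\epsilon_R^{4/5}$~\cite{Belanger}. In particular, resonant self-scattering at a fixed branching ratio cannot justify the Maxwellian ansatz as $\epsilon_R\to0$. That ansatz remains appropriate if self-scattering is made arbitrarily fast, a limit in which the constant in eq.~\eqref{eq:allB} diverges.

In our notation, the kinetic-equilibrium result of ref.~\cite{BHK} for $B\ll1$ is $N_\infty^\text{KE}=1/(4\Lambda\sqrt{\epsilon_R})$. For the same expansion history we thus have
\begin{equation}
\frac{N_\infty}{N_\infty^\text{KE}}\leq2\bar L\sqrt{\epsilon_R}\,.
\end{equation}
The equilibrium calculation overestimates the abundance by at least a factor of about two at $\epsilon_R=10^{-4}$ and about six at $\epsilon_R=10^{-5}$.

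Because $\gamma_\text{inv}\propto g_\chi^2\sqrt{\epsilon_R}$, the equilibrium abundance at fixed $g_\chi$ does not depend on $\epsilon_R$. It therefore implies a minimal coupling $g_\chi^\text{KE}\approx1.0\times10^{-5}\,m_\chi/\text{GeV}$, which no tuning of the masses can reduce. Eq.~\eqref{eq:R} shows that there is no such minimum. The DM is not overproduced for any coupling above
\begin{equation}
g_\chi^*=7.1\times10^{-5}\left(\frac{\bar L}{25}\right)^{1/2}\epsilon_R^{1/4}\,\frac{m_\chi}{\text{GeV}}\,.
\label{eq:gstar}
\end{equation}
Since much smaller couplings do overproduce DM, continuity implies that $R=1$ is reached for some $g_\chi\leq g_\chi^*$.

\subsection{Viable parameter space}

We set $g_\chi=g_\chi^*$ and impose eq.~\eqref{eq:CMB}. We also require $B\leq0.1$, so that the corrections to the $B=0$ result, which we expect to be of order $B$, are small. For $\bar L\approx25$ this gives
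\begin{equation}
9\times10^{-4}\,\epsilon_R^{1/2}\,\frac{m_\chi}{\text{GeV}}\lesssim\frac{\kappa}{\sqrt{B_e}}\lesssim2.4\,\epsilon_R^{3/4}\left(\frac{m_\chi}{\text{GeV}}\right)^{1/2}.
\label{eq:window}
\end{equation}
Both requirements continue to hold when $g_\chi$ is lowered to the value that gives $R=1$. The narrow-width condition is satisfied throughout, and $\Gamma_\text{SM}\gg H_m$.

For $10^{-5}\leq\epsilon_R\leq10^{-4}$ and masses that obey eq.~\eqref{eq:BBN}, every $\kappa$ in this range therefore allows $\chi$ to be all of the DM, in agreement with BBN and the CMB. A stronger limit on $(\sigma v)_0$, for example from X-rays, would only lower the upper end. Two examples are given in table~\ref{tab:bench}.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
$\epsilon_R$&$\bar L$&$g_\chi^\text{KE}$&$g_\chi^*$&range of $\kappa$\\
\midrule
$10^{-4}$&27&$1.0\times10^{-6}$&$7.4\times10^{-7}$&$9\times10^{-7}$ to $7\times10^{-4}$\\
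$10^{-5}$&25&$1.0\times10^{-6}$&$4.0\times10^{-7}$&$3\times10^{-7}$ to $1.4\times10^{-4}$\\
\bottomrule
\end{tabular}
\caption{Couplings for $m_\chi=100\,\text{MeV}$, evaluated from the analytic expressions in the text with $x_1=100$ and $C=1.2$. The limits on visible dark photons have not been imposed on the last column.\label{tab:bench}}
\end{table}

We can also state the result at fixed $\gamma_\text{inv}$, as is done in ref.~\cite{BHK}. The largest DM mass compatible with the relic density then grows as $\epsilon_R^{-1/2}$, up to a logarithm, rather than as $\epsilon_R^{-1/4}$. For $\gamma_\text{inv}=10^{-15}$, the equilibrium formula with $\epsilon_R\geq10^{-3}$ allows $m_\chi\lesssim90\,\text{MeV}$, and its extrapolation to $\epsilon_R=10^{-5}$ would give $280\,\text{MeV}$. Eq.~\eqref{eq:R} shows that masses up to at least $680\,\text{MeV}$ are in fact allowed at this value of $\epsilon_R$.

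\section{Conclusions}
\label{sec:concl}

We have studied resonant Dirac DM for $\epsilon_R\ll10^{-3}$ at the level of the phase-space distribution. The distribution first forms a plateau, which is then depleted as the resonance sweeps across it. For any fixed branching ratio the resulting abundance is at most of order $\epsilon_R\ln(1/\epsilon_R)$. For visibly decaying dark photons, our main results are the bounds in eqs.~\eqref{eq:twosided} and~\eqref{eq:R} and the couplings in eqs.~\eqref{eq:gstar} and~\eqref{eq:window}. They extend the allowed region of ref.~\cite{BHK} by two orders of magnitude in $\epsilon_R$, subject to the cluster limits mentioned in section~\ref{sec:haloes}. Since the calculation uses only two-body kinematics, it applies to other narrow resonances after adjusting the multiplicity factor in $\Lambda$.

Several questions remain open. We have not determined the exact coefficient in eq.~\eqref{eq:twosided}, and for realistic $\Lambda$ the lower bound is considerably weaker than its asymptotic form. For mostly invisible decays we have established an upper bound on the scaling, but no useful numerical constant. Both coefficients could be obtained from a numerical solution of the late-time equation. Our results suggest that such a calculation must resolve momenta up to about $30\,T$.

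\appendix

\section{Lower bound on the abundance}
\label{app:lower}

We set $B=0$, fix $Q>r_1$ and define
\begin{equation}
J(r)=\frac3{Q^3}\int_0^Qq^2\ln(\Lambda Q^2f)\,\dd q\,.
\end{equation}
Jensen's inequality gives $N\geq Qe^J/(3\Lambda)$, so it is enough to bound $J$ from below. By the symmetry of $K_r$,
\begin{equation}
\frac{\dd J}{\dd r}=-\frac{6\Lambda r}{Q^3}\int_0^\infty q^2f\mu_r\,\dd q\,,
\end{equation}
where $\mu_r(q)$ is the fraction of the sphere of radius $r$ around $\mathbf q$ that lies inside the ball of radius $Q$. Using $f\leq f_1$ and the form of $G_\infty$, the region $q>Q$ lowers $J$ in total by at most $\delta_\text{out}=2\Lambda\int_Q^\infty qf_1\,\dd q$.

For the region $q<Q$ we measure $q$ and $r$ in units of $Q$ and write $F=\Lambda Q^2f$. This region lowers $J$ at the rate $6rD$, where
\begin{equation}
D=\int_0^1FW\,\dd q\,,\qquad
W=\begin{cases}q^2&\text{if }q<1-r\,,\\ q\,[1-(q-r)^2]/(4r)&\text{if }q>|1-r|\,,\\0&\text{otherwise.}\end{cases}
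\end{equation}
In particular, $D=0$ for $r\geq2$.

The kernel $k$ in eq.~\eqref{eq:G} is positive semi-definite, because $w$ is the autocorrelation of a box function and $k$ is its restriction to odd functions. Consider
\begin{equation}
X(q)=\sum_jc_j\,k(q,q_j)\,,\qquad S=\sum_{i,j}c_ic_j\,k(q_i,q_j)\,,\qquad c_j\geq0\,,
\end{equation}
and let $I=\int FX^2\,\dd q$. Eq.~\eqref{eq:master} with $\psi=FX/q$ gives $CI\geq\iint(FX)\,k\,(FX)'\,\dd q\,\dd q'$. By the Cauchy--Schwarz inequality for $k$, the right-hand side is at least $I^2/S$. Hence $I\leq CS$, and
\begin{equation}
D\leq CS\qquad\text{whenever }X^2\geq W\text{ on }[0,1]\,.
\end{equation}
It remains to construct a suitable $X$.

\paragraph{The case $r<1$.} We take $q_j=1-jr$ for $j=0,\dots,n$, where $b=q_n\in(0,r]$ is the last positive value. With $\hat b=\max(b,r/2)$ we choose $rc_0=3/4$, $rc_n=\hat b$ and $rc_j=q_j$ otherwise. The identity $\sum_{j\in\mathbb Z}q_j\,w(q-q_j)=rq$ shows that on $[0,1]$
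\begin{align}
X&=q-\tfrac12(u)_++\Delta\,,\qquad u=\frac{q-1+r}{2r}\,,\\
r\Delta&=(r-b)(b-q)_++(\hat b-b)\,w(q-b)-\hat b\,(r-b-q)_+\,.
\end{align}
The function $\Delta$ is piecewise linear. It vanishes at $q=0$ and $q=b$, and has no negative term for $q\geq r-b$. Hence $\Delta\geq0$.

For $u\leq0$ this gives $X^2\geq q^2=W$. For $u>0$ we have $q-u/2\geq0$ and $W=q(1-u)(q-ru)$, so that
\begin{equation}
(q-u/2)^2-W=u^2\,(qr+1/4)\geq0\,.
\end{equation}

Distinct nodes do not contribute to $S$, and $k(q_j,q_j)=\min(r,2q_j)$. The polynomial $P(q)=q(q+r)(2q+r)/(6r)$ satisfies $P(q)-P(q-r)=q^2$, and therefore
\begin{equation}
rS=\frac9{16}+P(1)-1+\big[b\hat b-P(b)\big]\,.
\end{equation}
With $z=b/r$, the bracket equals $r^2z(1-z)(2z-1)/6$ for $z\geq1/2$ and $r^2z(1-2z)(2+z)/6$ for $z<1/2$. Both are at most $5r^2/96$. We conclude that
\begin{equation}
6rD\leq C\left(\frac2r+\frac38+r+\frac{5r^2}{16}\right).
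\end{equation}

\paragraph{The case $1\leq r<2$.} We use a single node at $q=1$, so that $S=c_0^2r$. Let $d=r-1$. The function $W$ is non-zero only for $d<q\leq1$, where $X=c_0(q+d)$ and
\begin{equation}
\frac{W}{(q+d)^2}=\frac q{q+d}\cdot\frac{q-d}{q+d}\cdot\frac{2+d-q}{4r}\leq\frac1r\cdot\frac{2-r}r\cdot\frac1{2r}\,.
\end{equation}
Taking $c_0^2$ equal to the right-hand side gives $6rD\leq3C(2-r)/r$.

\paragraph{Result.} We return to the original units. The total decrease of $J$ is at most $\delta_\text{out}+C\,[2\ln(Q/r_1)+2.14]$, since $47/48+6\ln2-3<2.14$. Its initial value is $2\ln(Q/r_1)-\delta_\text{in}$, where
\begin{equation}
\delta_\text{in}=-\frac3{Q^3}\int_0^Qq^2\ln(\Lambda r_1^2f_1)\,\dd q\,.
\end{equation}
Using $e^{-2.14}/3>1/26$, we arrive at
\begin{equation}
N_\infty\geq\frac{Q\,e^{-\delta}}{26\Lambda}\,,\qquad\delta=\delta_\text{in}+\delta_\text{out}+(C-1)\big[2\ln(Q/r_1)+2.14\big]\,.
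\end{equation}

For $\epsilon_R\to0$ at fixed $\gamma_\text{inv}$ we choose $r_1=1/\ln\Lambda$ and $Q=\ln\Lambda+2\ln\ln\Lambda$. Eq.~\eqref{eq:init} then gives
\begin{equation}
\delta_\text{out}\leq2\Lambda(Q+1)e^{-Q}\,,\qquad\delta_\text{in}\leq\frac3Q\left[8(\ln\ln\Lambda)^2+\frac{\pi^2}6\right],
\end{equation}
both of which tend to zero. Moreover, $x_1$ grows almost as $\epsilon_R^{-1/2}$, so that $C-1$ is dominated by the $O(r_1^2)$ corrections to eq.~\eqref{eq:local}. Hence $\delta\to0$, which gives the first inequality in eq.~\eqref{eq:twosided}. For $\Lambda\sim10^8$, $\delta$ is still a few.

\section{Arbitrary branching ratios}
\label{app:B}

We fix $B<1$, $r_1$ and $C$, and write $\dd N=q^2f\,\dd q$. All implicit constants depend only on these three numbers. For a weight $\varphi(q,r)>0$ the late-time equation reads
\begin{equation}
\frac{\dd}{\dd r}\int\varphi\,\dd N=\int\partial_r\varphi\,\dd N+\iint K_r\,\big[B\,\overline{\varphi(\hat q)}-\varphi(q)\big]\,\dd N\,\dd N'\,,
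\end{equation}
where $\hat{\mathbf q}$ is the momentum after rescattering. It lies on the sphere whose diameter joins $\mathbf q$ and $\mathbf q'$, so that $|\hat q-q|\leq r$.

Let $\ell=\max[2/(1-B),2/r_1]$ and suppose that $|\partial_q\ln\varphi|\leq1/(\ell r)$. Then $\varphi(\hat q)\leq e^{1/\ell}\varphi(q)\leq2\varphi(q)/(1+B)$, and the square bracket is at most $-\varphi(q)/\ell$.

We divide the region $q\geq r/2$ into bins $(j-\frac12)r\leq q<(j+\frac12)r$ with $j\geq1$. Any two momenta in the same bin can collide, with $K_r\geq\Lambda/(3j^2r^2)$. We keep only these collisions. Suppose that bin $j$ contains $\nu_j$ particles, and that $\varphi\leq\varphi_j$ and $r\,\partial_r\ln\varphi\leq a_j$ within it, where $a_j\geq0$. Its contribution is then at most
\begin{equation}
\varphi_j\nu_j\left(\frac{a_j}r-\frac{\Lambda\nu_j}{3\ell j^2r^2}\right)_+\leq\frac{\ell}{\Lambda}\,\varphi_ja_j^2j^2\,,
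\end{equation}
whatever the value of $\nu_j$. We thus obtain
\begin{equation}
\frac{\dd}{\dd r}\int\varphi\,\dd N\leq\int_{q<r/2}\partial_r\varphi\,\dd N+\frac\ell\Lambda\sum_{j\geq1}\varphi_ja_j^2j^2\,.
\label{eq:weights}
\end{equation}

We first use this to control the slow particles. For $\varphi=r^{-1/2}e^{-q/(\ell r)}$, the first term on the right-hand side is non-positive. We can take $a_j=j/\ell$ and $\varphi_j=r^{-1/2}e^{-(j-1/2)/\ell}$, so the second term is $O(r^{-1/2}/\Lambda)$. The initial value is $O(1/\Lambda)$ by eq.~\eqref{eq:init}. Hence $\int\varphi\,\dd N=O(\sqrt r/\Lambda)$, which implies
\begin{equation}
\int_{q<r/2}\dd N=O(r/\Lambda)\,.
\label{eq:cold}
\end{equation}

Next we take $\varphi=r^3e^\xi$ with $\xi=(q-L)_+/(\ell r)$, for $r_1\leq r\leq L$. Now $r\,\partial_r\ln\varphi=3-\xi$. We can set $a_j=3$ in the $O(L/r)$ bins that meet the region $q<L+3\ell r$, where $\varphi_j=O(r^3)$, and $a_j=0$ in all others. The second term in eq.~\eqref{eq:weights} is therefore $O(L^3/\Lambda)$. By eq.~\eqref{eq:cold}, so is the first.

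Since $\ell r_1\geq2$ and $e^{-L}=1/(4\Lambda L)$, eq.~\eqref{eq:init} shows that the initial value is also $O(L^3/\Lambda)$. Integrating up to $r=L$ and using $\varphi\geq r^3$ gives $L^3N(L)=O(L^4/\Lambda)$. As $N$ cannot increase afterwards, this proves eq.~\eqref{eq:allB}.

\end{document}
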